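# The Scaling Limit of Nanocrystalline Ferromagnetic Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnet made of very small, randomly oriented grains has no anisotropy according to homogenization theory. Its behavior is governed by the fluctuations that this theory averages out. We derive the effective model that retains them. After subtraction of a deterministic constant, the three-dimensional Gibbs–Landau energy Γ-converges in law to a universal functional driven by white noise, and ground states converge in law up to sign. We also prove that, without stray field, bulk magnetization curves collapse onto a single curve on Herzer's field scale, proportional to $K^4D^6/A^3$. Finally, we establish the $H^{-1/2}$ law of approach to saturation and the short-distance law of correlations, with exact constants.

## 1 Introduction

In 1973 Harris, Plischke and Zuckermann [13] proposed to model a disordered magnet by randomly oriented easy axes. Imry and Ma [17] and Alben, Becker and Chi [2] identified the length over which exchange keeps the magnetization aligned against such disorder. Herzer [14] then explained why nanocrystalline alloys can be far softer than the crystals they contain: their effective anisotropy decreases like the sixth power of the grain size. These laws rest on scaling arguments, linearization near saturation [6] and simulations [19].

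Alouges and Di Fratta [4] computed the Γ-limit of the Gibbs–Landau energy of a periodic composite, and random media were treated in [3, 8]. In these results the effective anisotropy is the average of the local one. For uniformly distributed orientations this average is constant, so Herzer's regime is invisible. Our purpose is to find the Γ-limit in that regime.

### 1.1 The Gibbs–Landau energy of a polycrystal

Let $A$ be the exchange stiffness, $K$ the anisotropy constant, $D$ the grain size and $M_s$ the saturation magnetization. Over a region of size $L$ the anisotropy averages to about $K(D/L)^{3/2}$. Balancing this with $A/L^2$ suggests the scales
$$L_{\rm ex}=\frac{A^2}{K^2D^3},\qquad K_{\rm eff}=\frac{K^4D^6}{A^3},\qquad H_*=\frac{2K_{\rm eff}}{\mu_0M_s}.$$
We take them as units of length, energy density and field. The grain size becomes $\varepsilon=(KD^2/A)^2$ and the anisotropy constant becomes $\varepsilon^{-3/2}$. On $\Omega=(0,\ell)^3$ the energy of $m\in H^1(\Omega,\mathbb S^2)$ is
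$$\mathcal G_\varepsilon(m)=\int_\Omega\big(|\nabla m|^2+\xi_\varepsilon(x,m)\big)\,dx+\mathcal W(m)-2h\int_\Omega e\cdot m\,dx. \tag{1}$$
We set $\mathcal G_\varepsilon=+\infty$ on the rest of $L^2(\Omega,\mathbb S^2)$.

Here $\xi_\varepsilon(x,m)=\varepsilon^{-3/2}\varphi_j(m)$ on the $j$-th grain, $e\in\mathbb S^2$, and $h=H/H_*$. The magnetostatic energy is $\mathcal W(m)=\gamma\int_{\mathbb R^3}|\nabla u_m|^2$, where $\Delta u_m=-\operatorname{div}(m1_\Omega)$. We only use the bound
$$|\mathcal W(m)-\mathcal W(m')|\le2\gamma|\Omega|^{1/2}\|m-m'\|_{L^2}.$$

### 1.2 Earlier work

The closest result is due to Ignat, Otto, Ried and Tsatsoulis [16], following [15]. They obtain a universal renormalized Γ-limit for the magnetization ripple, in a reduced two-dimensional scalar model with additive noise. Two-dimensional energies built on the Anderson Hamiltonian are studied in [5]. For lattice spins, [1, 7] prove that disorder destroys order at large scales, but construct no scaling limit.

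In (1) the noise is three-dimensional and multiplicative, and the target is curved. The formal limit of the Euler–Lagrange equation is a singular system of generalized Anderson type [10], while minimizers require a theory at the level of the energy.

We remove the noise one length scale at a time, by $x$-dependent diffeomorphisms of the sphere and by null Lagrangians. The expansion over scales is inspired by the renormalization methods of Kupiainen [18] and Duch [9]. The change of variables is a nonlinear counterpart of the exponential transform of Hairer and Labbé [11], organized as a Lie series.

### 1.3 Statement of the main results

We make the following hypotheses.

**[H₁]** For each $\varepsilon$, the grains form a deterministic measurable partition of $\mathbb R^3$. Each has volume $\varepsilon^3$ and diameter at most $C_0\varepsilon$.

**[H₂]** The $\varphi_j$ are independent copies of a random polynomial $\varphi$ on $\mathbb S^2$, of bounded degree and zero spherical mean. Its law is rotation invariant and has finite moments of all orders. Moreover $\sigma^2:=\mathbb E|\nabla\varphi(e)|^2>0$.

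**[H₃]** $\ell\ge1$, and $\gamma\ge0$ is fixed.

Hypothesis [H₂] covers uniaxial and cubic crystals with uniformly random orientation. For $\varphi(m)=\frac13-(n\cdot m)^2$ one has $\sigma^2=8/15$. Constants may depend on $C_0$, $\gamma$ and the law of $\varphi$, but never on $\varepsilon$, $\ell$ or the partition.

Let $\mathcal V$ be the span of the support of the law of $\varphi$. Let $\xi$ be the $\mathcal V$-valued white noise on $\mathbb R^3$ with the covariance of $\varphi$. By the central limit theorem and Skorokhod's theorem, along any sequence $\varepsilon\to0$ the noises can be coupled so that
$$\int_\Omega f\,\xi_\varepsilon\,dx\to\xi(f)\quad\text{in probability, for all }f\in L^2(\Omega). \tag{2}$$

**Theorem 1.1 (Scaling limit).** *Fix $\ell$ and $h$. There are deterministic constants $\kappa_\varepsilon=O(\ell^3/\varepsilon)$, independent of $h$, and a random functional $\mathcal G$ with the following properties.*

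1. *Under (2), every subsequence has a further subsequence along which, almost surely, $\mathcal G_\varepsilon-\kappa_\varepsilon$ is equicoercive and Γ-converges to $\mathcal G$ in $L^2(\Omega,\mathbb S^2)$.*
2. *$\mathcal G$ is a function of $\xi$ alone, given by (15) below. It does not depend on the shape of the grains, and its law depends on $\varphi$ only through the covariance.*
3. *Almost surely $\mathcal G$ has a minimizer $m_*$, unique up to sign. Minimizers of $\mathcal G_\varepsilon$ satisfy $\min_\pm\|m_\varepsilon\pm m_*\|_{L^2}\to0$ in probability.*

For any measurable choice of minimizer $m_\varepsilon$, define the mean magnetization
$$M_{\varepsilon,\ell}(h)=\mathbb E\,\frac1{|\Omega|}\int_\Omega e\cdot m_\varepsilon\,dx.$$

**Theorem 1.2 (Universal magnetization curve).** *Let $\gamma=0$. There is a nondecreasing function $M_\infty$, determined by the covariance of $\varphi$, such that at every continuity point*
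$$M_{\varepsilon,\ell}(h)\to M_\infty(h)$$
*as $\varepsilon\to0$ and $\ell\to\infty$, at arbitrary relative speeds.*

**Theorem 1.3 (Saturation and correlations).** *Let $\varepsilon\le\varepsilon_0$, a small constant.*

1. *For $1\le h\le\varepsilon^{-2}$,*
$$\Big|\sqrt h\,\big(1-M_{\varepsilon,\ell}(h)\big)-\frac{\sigma^2}{64\pi}\Big|\le C\big(h^{-1/16}+\varepsilon\sqrt h\big).$$
*Moreover, for $0\le h\le c\,\varepsilon^{-2}$,*
$$c(1+h)^{-1/2}\le1-M_{\varepsilon,\ell}(h)\le C(1+h)^{-1/2}.$$
2. *For $|h|\le1$ and $\varepsilon\le|z|\le1$, with $m_\varepsilon$ extended by reflection and averaged over the period cell $\mathbb T=(\mathbb R/2\ell\mathbb Z)^3$,*
$$\Big|\frac1{|z|}\,\mathbb E\,\frac1{|\mathbb T|}\int_{\mathbb T}|m_\varepsilon(x+z)-m_\varepsilon(x)|^2dx-\frac{\sigma^2}{16\pi}\Big|\le C\Big(|z|^{1/16}+\frac{\varepsilon}{|z|}\Big).$$

Thus $M_\infty$ is nontrivial, and Herzer's $H_*$ is the exact order of the field needed to bring a sample of any size $\ell\ge1$ close to saturation. Part 1 proves, for true minimizers, the law predicted by linearization in [6]. Part 2 identifies $L_{\rm ex}$ and shows that limiting ground states have the mean-square roughness of Brownian motion.

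Section 2 collects the tools. Section 3 constructs the expansion over scales, and Section 4 turns it into an exact normal form of the energy. The three theorems are proved in Sections 5, 6 and 7.

## 2 Mathematical Preliminaries

### 2.1 Random fields

We extend $\xi_\varepsilon|_\Omega$ and all magnetizations to $\mathbb T$ by even reflection. We write $\pi:\mathbb T\to\overline\Omega$ for the folding map and $\langle\cdot\rangle$ for the average over $\mathbb T$. All our constructions commute with the reflections. Energies on $\mathbb T$ are therefore eight times those on $\Omega$, which takes care of the free boundary.

Put $\|f\|_q=(\mathbb E\langle|f|^q\rangle)^{1/q}$ and $\delta_zf=f(\cdot+z)-f$. Estimates involving $q$ hold for every $q\in[2,\infty)$, with constants depending on $q$. If $f$ also depends on $v\in\mathbb S^2$, then $|f(x)|$ is its $C^2(\mathbb S^2)$ norm.

"Polynomial" means polynomial in $v$, of degree bounded in terms of $\mathcal V$. All norms in $v$ are equivalent on such functions. A field has *range* $t$ if $f(x)$ depends only on the grains within distance $t$ of $\pi(x)$.

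**Lemma 2.1.** *Let $\varepsilon\le t\le s\le1$. Let $f$ be a polynomial field with zero expectation and range $Ct$, and let $|k|\le Cs^{-3}1_{\{|x|<s\}}$. Then*
$$\|k*f\|_q\lesssim(t/s)^{3/2}\|f\|_q.$$

*Proof.* Cut $\Omega$ into cubes $Q_i$ of side comparable to $t$, and let $f_i=f1_{\pi^{-1}Q_i}$. The $f_i$ split into boundedly many independent families. By Cauchy–Schwarz, $|k*f_i|^2\lesssim t^3\,k^2*|f_i|^2$. The Marcinkiewicz–Zygmund inequality gives
$$\mathbb E|k*f(x)|^q\lesssim\mathbb E\big(t^3\,k^2*|f|^2(x)\big)^{q/2}.$$
Average in $x$ and apply Young's inequality with $\int k^2\lesssim s^{-3}$. ∎

Let $\Pi$ be the operator of averaging over grains. For $f\in L^2(\mathbb R^3)$, independence and Jensen's inequality give, respectively,
$$\mathbb E\Big|\int f\,\nabla_v\xi_\varepsilon(x,e)\,dx\Big|^2=\sigma^2\|\Pi f\|_{L^2}^2,\qquad \|f-\Pi f\|_{L^2}^2\lesssim\sup_{|z|\le C_0\varepsilon}\|\delta_zf\|_{L^2}^2. \tag{3}$$
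For $N_h(x)=e^{-\sqrt h|x|}/(4\pi|x|)$, Plancherel's formula gives
$$\|N_h\|_{L^2}^2=\frac1{8\pi\sqrt h},\qquad\|\delta_zN_h\|_{L^2}^2\le\|\delta_zN_0\|_{L^2}^2=\frac{|z|}{4\pi}. \tag{4}$$

### 2.2 Lagrangians and changes of variables

A *Lagrangian* is a function
$$P(x,v,p)=U(x,v)+B_j(x,v)\cdot p_j+a(x,v)[p,p],\qquad p=(p_1,p_2,p_3)\in(T_v\mathbb S^2)^3,$$
where the $B_j$ are tangent and $a$ is a quadratic form. Repeated indices are summed, and $\nabla$, $\partial_j$, $\Delta$ act on $x$. For a Lagrangian $P$ and a tangent field $Y(x,v)$ we use the scaled norms
$$|P|_s=s^2|U|+s|B|+|a|,\qquad|Y|_s=|Y|+s|\nabla Y|.$$
We write $\|\cdot\|_{s,q}$ for their $\|\cdot\|_q$ norms.

The substitution $m(x)=\Phi(x,v(x))$ replaces $P$ by
$$\Phi^*P=P(x,\Phi,\nabla\Phi+\partial_v\Phi\,p).$$
Its derivative along the flow of $Y(x,\cdot)$ is
$$\mathfrak L_YP=Y\cdot\partial_vP+(\partial_jY+\partial_vY\,p_j)\cdot\partial_{p_j}P.$$
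No $x$-derivative falls on $P$. For polynomial $Y$ and $P$, the result is polynomial and
$$|\mathfrak L_YP|_s\lesssim|Y|_s|P|_s. \tag{5}$$

**Lemma 2.2.** *Let $Z_1,\dots,Z_n$ be polynomial tangent fields with $\sum|Z_i|\le\eta\le C$. Let $\Theta$ be the composition of their time-one flows, and let $\Theta'$ correspond to another such family. Uniformly in $n$, and in every $C^k(\mathbb S^2)$,*
$$\Theta=\mathrm{id}+\sum Z_i+O\Big(\big(\textstyle\sum|Z_i|\big)^2\Big),\qquad\Theta-\Theta'=\sum(Z_i-Z_i')+O\Big(\eta\sum|Z_i-Z_i'|\Big).$$
*If the $Z_i$ depend on $x$, then $|\Theta^*P|_s\lesssim(1+s\sum|\nabla Z_i|)^2|P|_s$.*

*Proof.* By Gronwall's lemma, every partial composition is within $O(\eta)$ of the identity in $C^k$. Differentiating $\Theta$ along the segment joining the two families gives the second formula. Taking $Z_i'=0$ gives the first. The second also yields $|\nabla\Theta|_{C^k}\lesssim\sum|\nabla Z_i|$, hence the last bound. ∎

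We shall also use the extension lemma of Hardt, Kinderlehrer and Lin [12, Appendix]. If $O$ is a bounded Lipschitz domain and $w\in H^1(O,\mathbb R^3)$ has trace in $\mathbb S^2$, then some $\tilde w\in H^1(O,\mathbb S^2)$ has the same trace and satisfies $\int_O|\nabla\tilde w|^2\le C\int_O|\nabla w|^2$. The constant is absolute.

## 3 The expansion over length scales

### 3.1 The elimination of one scale

Fix a smooth radial probability density $\rho$ supported in $\{|x|\le1/2\}$. For $s\le1$ set
$$\rho_s=s^{-3}\rho(\cdot/s),\qquad k_s=N_0*\rho_s-N_0.$$
Then $\Delta k_s=\delta-\rho_s$, and $k_s$ is supported in $\{|x|\le s/2\}$ by Newton's theorem. Moreover $\|k_s\|_{L^1}\lesssim s^2$ and $\|\nabla k_s\|_{L^1}\lesssim s$. By the Calderón–Zygmund theorem, convolution with $\nabla^2k_s$ is bounded on $L^q$, uniformly in $s$ and $\ell$.

To a polynomial Lagrangian $P=(U,B,a)$ we associate
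$$X=k_s*U,\qquad\beta_j=k_s*B_j,\qquad Y=\tfrac12(\nabla_vX-\partial_i\beta_i),\qquad\Psi_{ij}=\partial_i\beta_j-\partial_j\beta_i. \tag{6}$$
The kernel bounds give
$$\|Y\|_{s,q}+\|\Psi\|_{s,q}\lesssim s^2\|U\|_q+s\|B\|_q. \tag{7}$$
Define the Lagrangian
$$\mathcal D(X,\Psi)=\Delta X+\nabla_v\partial_jX\cdot p_j+\partial_i\Psi_{ij}\cdot p_j+(\partial_v\Psi_{ij}\,p_i)\cdot p_j.$$

**Lemma 3.1.** *If $\Psi$ is antisymmetric, then $\mathcal D(X,\Psi)$ integrates to zero along every $v\in H^1(\mathbb T,\mathbb S^2)$. With the choice (6), the Lagrangian $\Lambda_sP:=P+\mathfrak L_Y|p|^2-\mathcal D(X,\Psi)$ equals*
$$\rho_s*U+(\rho_s*B_j)\cdot p_j+a[p,p]+2(\partial_vY\,p_j)\cdot p_j-(\partial_v\Psi_{ij}\,p_i)\cdot p_j.$$

*Proof.* Along $v$, the first two terms of $\mathcal D$ form the divergence of $(\nabla X)(x,v(x))$. The last two equal $\partial_i[\Psi_{ij}(x,v(x))]\cdot\partial_jv$, which integrates to zero by antisymmetry.

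The potential of $\Lambda_sP$ is $U-\Delta X=\rho_s*U$. Since $\mathfrak L_Y|p|^2=2(\partial_jY+\partial_vY\,p_j)\cdot p_j$, the coefficient of $p_j$ is
$$B_j+(\nabla_v\partial_jX-\partial_j\partial_i\beta_i)-\nabla_v\partial_jX-(\Delta\beta_j-\partial_j\partial_i\beta_i)=\rho_s*B_j.$$
The quadratic terms are read off directly. ∎

### 3.2 The hierarchy and its moments

In this section and the next, $s,t,r$ are dyadic numbers in $(0,1]$, and $s_0$ is the one in $[\varepsilon,2\varepsilon)$. We define Lagrangians $P_s^k=(U_s^k,B_s^k,a_s^k)$ for $1\le k\le4$ and $s\ge s_0$, starting from
$$P^1_{s_0}=\xi_\varepsilon,\qquad P^2_{s_0}=P^3_{s_0}=P^4_{s_0}=0.$$
Given $P_s^k$, define $X_s^k,Y_s^k,\Psi_s^k$ by (6). Let $S_s^k$ be the coefficient of $\theta^k$ in
$$\sum_{n\ge2}\frac1{n!}\mathfrak L_{Y(\theta)}^n|p|^2+\sum_{n\ge1}\frac1{n!}\mathfrak L_{Y(\theta)}^nP(\theta),\qquad Y(\theta)=\sum_j\theta^jY_s^j,\quad P(\theta)=\sum_j\theta^jP_s^j.$$
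Then $S_s^1=0$, and $S_s^k$ involves only orders below $k$. Set
$$c_s^k(x)=\mathbb E\,S_s^k(x,v,0),\qquad P_{2s}^k=\Lambda_sP_s^k+S_s^k-c_s^k. \tag{8}$$

The construction commutes with a simultaneous rotation of all the $\varphi_j$. By [H₂], $c_s^k$ is therefore independent of $v$. Likewise, the expected coefficient of $p_j$ in $S_s^k$ is a rotation invariant tangent field on $\mathbb S^2$, so it vanishes. Thus **the potential and the linear part of $S_s^k-c_s^k$ have zero expectation**. This is why subtracting a constant suffices to renormalize the energy.

By induction on $k$, all these objects are polynomial, with degrees independent of $s$. By induction on $s$, $P_s^k(x)$ depends only on the noise within distance $s$ of $x$, and $S_s^k(x)$ on the noise within distance $2s$.

Write $\rho_{t,s}=\rho_t*\rho_{2t}*\dots*\rho_{s/2}$, with $\rho_{s,s}=\delta$. For $t<s$ this kernel is supported in $\{|x|<s\}$ and bounded by $Cs^{-3}$. Lemma 3.1 gives $U_s^1=\rho_{s_0,s}*\xi_\varepsilon$ and $B_s^1=0$. For $k\ge2$ it gives
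$$(U_s^k,B_s^k)=\sum_{s_0\le t<s}\rho_{2t,s}*\big(\text{potential and linear part of }S_t^k-c_t^k\big). \tag{9}$$

**Proposition 3.2.** *For $1\le k\le4$,*
$$\|P_s^k\|_{s,q}+\|Y_s^k\|_{s,q}+\|\Psi_s^k\|_{s,q}+\|S_s^k\|_{s,q}\lesssim s^{k/2}.$$

*Proof.* We use induction on $k$, for all $q$ at once. For $k=1$, Lemma 2.1 gives $\|U_s^1\|_q\lesssim(\varepsilon/s)^{3/2}\varepsilon^{-3/2}=s^{-3/2}$.

For $k\ge2$, the induction hypothesis, (5) and Hölder's inequality give $\|S_t^k\|_{t,q}\lesssim t^{k/2}$. The terms in (9) have zero expectation, so Lemma 2.1 yields
$$s^2\|U_s^k\|_q+s\|B_s^k\|_q\lesssim\sum_{t<s}\Big(\frac st\Big)^2\Big(\frac ts\Big)^{3/2}t^{k/2}=s^{1/2}\sum_{t<s}t^{(k-1)/2}\lesssim s^{k/2}. \tag{10}$$
In both cases, (7) now bounds $Y_s^k$ and $\Psi_s^k$. Finally, $a_{2t}^k-a_t^k$ is the quadratic part of $S_t^k$ plus terms linear in $Y_t^k$ and $\Psi_t^k$. Hence $\|a_s^k\|_q\lesssim\sum_{t<s}t^{k/2}\lesssim s^{k/2}$. ∎

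## 4 The normal form of the exchange and anisotropy energies

Fix $r\ge s_0$. The first-order corrector is
$$y:=\sum_{s_0\le s<r}Y_s^1=\tfrac12(N_0*\rho_{s_0,r}-N_0)*\nabla_v\xi_\varepsilon,\qquad\Delta y=\tfrac12\nabla_v(\xi_\varepsilon-U_r^1). \tag{11}$$

**Proposition 4.1.** *There is $r_0$, depending only on $\mathcal V$, with the following property. For $s_0\le r\le r_0$ there exist random diffeomorphisms $\Phi(x,\cdot)$ of $\mathbb S^2$, a random Lagrangian $\mathcal F=|p|^2+a[p,p]+B_j\cdot p_j+U$, and a deterministic $\kappa_\varepsilon=O(\ell^3/\varepsilon)$ such that:*

**(a)** *The map $v\mapsto m=\Phi(\cdot,v)$ is a bijection of $H^1(\Omega,\mathbb S^2)$, and*
$$\int_\Omega\big(|\nabla m|^2+\xi_\varepsilon(x,m)\big)\,dx=\kappa_\varepsilon+\int_\Omega\mathcal F(x,v,\nabla v)\,dx.$$

**(b)** *For every realization, $|\Phi-\mathrm{id}|+|a|\le Cr^{1/4}$. In particular $|\Phi(x,v)-v|\le\frac12$ and $|a[p,p]|\le\frac12|p|^2$.*

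**(c)** *The following bounds hold:*
$$\|B\|_q\lesssim1,\qquad\|U_r^1\|_q\lesssim r^{-3/2},\qquad\|U-U_r^1\|_q\lesssim r^{-1},$$
$$\|y\|_q\lesssim r^{1/2},\qquad\|\Phi-\mathrm{id}-y\|_q\lesssim r,$$
$$\|\delta_zy\|_q\lesssim|z|^{1/2},\qquad\|\delta_z(\Phi-y)\|_q\lesssim r^{1/4}|z|^{1/2}.$$

**(d)** *$\Phi(x,\cdot)$ and $\mathcal F(x,\cdot,\cdot)$ are the same for any two cubic samples containing the ball of center $x$ and radius $r$.*

*Proof.* Objects without a superscript denote sums over $k=1,\dots,4$.

*Step 1: Truncation.* Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\hat Y_s(x)=\chi\big(s^{-1/4}\|Y_s(x)\|_{L^2(\mathbb S^2)}\big)\,Y_s(x).$$
Define $\hat\Psi_s$ in the same way, using one scalar factor for the whole array. Then $|\hat Y_s|+|\hat\Psi_s|\lesssim s^{1/4}$, while $|\hat Y_s|_s\lesssim|Y_s|_s$ and $|\hat\Psi_s|_s\lesssim|\Psi_s|_s$.

By Proposition 3.2 and Markov's inequality, the truncation is active on a set of measure $O(s^n)$ for every $n$. The measure here is the product of the probability and the normalized volume. Therefore
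$$\|\hat Y_s-Y_s\|_{s,q}+\|\hat\Psi_s-\Psi_s\|_{s,q}\lesssim s^{5/2}. \tag{12}$$

*Step 2: Exact transformations.* Let $\Phi_s(x,\cdot)$ be the time-one flow of $\hat Y_s(x,\cdot)$. Define
$$\mathcal F_{s_0}=|p|^2+\xi_\varepsilon,\qquad\mathcal F_{2s}=\Phi_s^*\mathcal F_s-\mathcal D(X_s,\hat\Psi_s)-c_s.$$
Let $\Theta_s=\Phi_s\circ\Phi_{2s}\circ\dots\circ\Phi_{r/2}$, with $\Theta_r=\mathrm{id}$. We set
$$\Phi=\Theta_{s_0},\qquad\mathcal F=\mathcal F_r,\qquad\kappa_\varepsilon=\sum_{s_0\le s<r}\int_\Omega c_s.$$
Each $\hat Y_s$ is of class $W^{1,q}$ in $x$, so $\Phi_s$ and its inverse preserve $H^1$. Lemma 3.1 now gives (a). The bound on $\kappa_\varepsilon$ follows from $\|c_s\|_q\lesssim s^{-1}$. Property (d) holds because the radii of the successive kernels sum to less than $r$.

The quadratic part of $\mathcal F_{2s}$ is obtained from that of $\mathcal F_s$ by composing with $\partial_v\Phi_s$ and adding a term linear in $\hat\Psi_s$. Since $\sum_{s<r}s^{1/4}\lesssim r^{1/4}$, Lemma 2.2 gives (b) for small $r_0$.

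*Step 3: The error at one scale.* Let
$$R_s=\Phi_s^*(|p|^2+P_s)-\mathcal D(X_s,\hat\Psi_s)-c_s-(|p|^2+P_{2s}).$$
We claim that $\|R_s\|_{s,q}\lesssim s^{5/2}$. Write $\Phi_s^\tau$ for the flow at time $\tau$. Taylor's formula reads
$$\Phi_s^*L=\sum_{n=0}^4\frac1{n!}\mathfrak L_{\hat Y_s}^nL+\int_0^1\frac{(1-\tau)^4}{4!}(\Phi_s^\tau)^*\mathfrak L_{\hat Y_s}^5L\,d\tau,\qquad L=|p|^2+P_s.$$
The integral is $O(s^{5/2})$ in $\|\cdot\|_{s,q}$, by (5), Lemma 2.2 and Proposition 3.2. By (12), removing the hats in the remaining terms of $R_s$ costs the same amount.

Now expand by orders. For $1\le k\le4$, the term of order $k$ is
$$P_s^k+\mathfrak L_{Y_s^k}|p|^2+S_s^k-\mathcal D(X_s^k,\Psi_s^k)-c_s^k-P_{2s}^k,$$
which vanishes by (8). The finitely many terms of order at least five are $O(s^{5/2})$. This proves the claim.

*Step 4: Summation.* Iterating the definition of $R_s$ gives
$$\mathcal F=|p|^2+P_r+\sum_{s_0\le s<r}\Theta_{2s}^*R_s. \tag{13}$$
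We have $s\sum_{t>s}\|\nabla\hat Y_t\|_q\lesssim s^{1/2}$. Lemma 2.2 and Hölder's inequality therefore give $\|\Theta_{2s}^*R_s\|_{s,q}\lesssim s^{5/2}$. In particular,
$$\text{every coefficient of }\Theta_{2s}^*R_s\text{ is }O(s^{1/2})\text{ in }\|\cdot\|_q. \tag{14}$$
The first line of (c) follows from (13), (14), Proposition 3.2 and $B_r^1=0$.

The other two lines follow from Lemma 2.2 with $\eta\lesssim r^{1/4}$. Indeed,
$$\|\hat Y_s\|_{s,q}+\|Y_s^1\|_{s,q}\lesssim s^{1/2},\qquad\|\hat Y_s-Y_s^1\|_{s,q}\lesssim s.$$
For the increments, use also $\|\delta_zZ\|_q\lesssim\min(1,|z|/s)\|Z\|_{s,q}$ and $\sum_ss^{1/2}\min(1,|z|/s)\lesssim|z|^{1/2}$. ∎

## 5 Proof of Theorem 1.1

We fix $r=r_0$ and display the dependence on $\varepsilon$ by writing $\Phi^\varepsilon$ and $\mathcal F^\varepsilon$.

### 5.1 The convergence of the coefficients

**Proposition 5.1.** *Under (2), $\Phi^\varepsilon$ and the coefficients of $\mathcal F^\varepsilon$ converge in every $\|\cdot\|_q$. The limits $\Phi^0$ and $\mathcal F^0$ are functions of $\xi$ alone.*

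*Proof.* Fix $s$. The kernels $\rho_{s_0,s}$ converge uniformly as $\varepsilon\to0$. By (2), $U_s^1(x)$ converges in probability to $\xi$ tested against the folded limit kernel. The uniform moment bounds upgrade this to convergence in every $\|\cdot\|_q$. By (7), $Y_s^1$ and $\Psi_s^1$ converge in $\|\cdot\|_{s,q}$. The series for $a_s^1$ is dominated by $\sum_tt^{1/2}$, so it converges too.

Suppose that all orders below $k$ converge at every fixed scale. Then so do $S_t^k$ and $c_t^k$, by multilinearity. The series (9) is dominated term by term as in (10), so $U_s^k$ and $B_s^k$ converge. As before, so do $Y_s^k$, $\Psi_s^k$ and $a_s^k$.

For fixed $s$, the fields $\hat Y_s$, $\nabla\hat Y_s$ and $\Theta_{2s}^*R_s$ are continuous pointwise functions of finitely many convergent fields. Given their moment bounds, they converge as well. The sum in (13) then converges by (14). The maps $\Phi^\varepsilon$ converge by Lemma 2.2 and $\|\hat Y_s\|_q\lesssim s^{1/2}$. Each limit was obtained from $\xi$ by operations that do not involve the grains. ∎

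### 5.2 The Γ-limit

The bounds (b) pass to the limit, so $\Phi^0(x,\cdot)$ is a diffeomorphism. For $m=\Phi^0(\cdot,v)$ with $v\in H^1(\Omega,\mathbb S^2)$, define
$$\mathcal G(m)=\int_\Omega\mathcal F^0(x,v,\nabla v)\,dx+\mathcal W(m)-2h\int_\Omega e\cdot m\,dx. \tag{15}$$
Set $\mathcal G=+\infty$ otherwise.

Pass to a subsequence along which, almost surely, $\Phi^\varepsilon$ and the coefficients converge in $L^2(\Omega,C^2(\mathbb S^2))$. The last two terms of (15) are continuous in $L^2$, so only the first needs attention.

Let $\mathcal G_\varepsilon(m_\varepsilon)-\kappa_\varepsilon$ be bounded above, and write $m_\varepsilon=\Phi^\varepsilon(\cdot,v_\varepsilon)$. Since
$$\mathcal F^\varepsilon\ge\tfrac14|p|^2-C(|B^\varepsilon|^2+|U^\varepsilon|),$$
the $v_\varepsilon$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and almost everywhere to some $v$. Then $m_\varepsilon\to\Phi^0(\cdot,v)$ in $L^2$, which proves equicoercivity.

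Along this subsequence, $U^\varepsilon(\cdot,v_\varepsilon)$ and $B^\varepsilon(\cdot,v_\varepsilon)$ converge strongly in $L^2$. The nonnegative forms $|p|^2+a^\varepsilon(\cdot,v_\varepsilon)[p,p]$, extended to $\mathbb R^{3\times3}$ by tangential projection, converge boundedly in measure. Convexity in $p$ gives the liminf inequality. For fixed $v\in H^1$, the maps $\Phi^\varepsilon(\cdot,v)$ form a recovery sequence. This proves parts 1 and 2, and the existence of minimizers.

### 5.3 The uniqueness of the ground state

We use a concavity argument in the spirit of [1]. By part 2 we may compute $\mathcal G=\mathcal G^\xi$ from the Gaussian approximation $\xi_\varepsilon=\Pi\xi$ with cubic grains, which satisfies [H₂] and (2).

Let $f(x,v)=g(x)\psi(v)$ with $g\in C_c(\Omega)$ and $\psi\in\mathcal V$. Set
$$\mu_\xi(t)=\min_m\Big(\mathcal G^\xi(m)+t\int_\Omega f(x,m)\,dx\Big).$$
By the Cameron–Martin theorem, $\xi+tf$ and $\xi$ have equivalent laws. Shifting $\xi$ by $tf$ adds $t\int(\Pi g)\psi(m)$ to $\mathcal G_\varepsilon$, and this term converges uniformly in $m$. Hence $\mu_{\xi+tf}(0)=\mu_\xi(t)$ almost surely, for each $t$. Applying this to rational increments and using continuity, we get $\mu_{\xi+tf}=\mu_\xi(t+\cdot)$ almost surely.

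The function $\mu_\xi$ is concave. By Fubini's theorem there is a $t$ at which it is almost surely differentiable. By equivalence of laws, $\mu_\xi$ is then almost surely differentiable at $0$. Consequently $\int g\,\psi(m)$ takes the same value on all minimizers of $\mathcal G$. Letting $g$ and $\psi$ range over countable dense sets, we find that any two minimizers satisfy $\psi(m)=\psi(m')$ almost everywhere, for all $\psi\in\mathcal V$.

Being rotation invariant, $\mathcal V$ contains all spherical harmonics of some degree $l\ge1$. The Legendre polynomial of degree $l$ thus equals $1$ at $m\cdot m'$, so $m'(x)=\pm m(x)$ almost everywhere. Write $m=\Phi^0(\cdot,v)$ and $m'=\Phi^0(\cdot,v')$. By (b), the $H^1$ function $|v-v'|$ is $0$ where the sign is $+$, and at least $1$ where it is $-$. The sign is therefore constant.

The convergence of minimizers now follows from part 1. ∎

**Remark 5.2 (Bistability).** Suppose that $\varphi$ is even. At $h=0$ the minimizers of $\mathcal G$ are then exactly $\pm m_*$. On the spheres $\|m\mp m_*\|_{L^2}=|\Omega|^{1/2}$, the functional $\mathcal G$ exceeds its minimum by some random $b>0$. Along the subsequences above, for small $\varepsilon$ and all $|h|<b/(8|\Omega|)$, the functional $\mathcal G_\varepsilon$ has a local minimizer inside each sphere. A sample of size $\ell L_{\rm ex}$ thus remains bistable in fields of order $H_*$.

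## 6 The magnetization curve in the bulk

We prove Theorem 1.2. Let $\gamma=0$ and $r=r_0$. In this section constants may depend on $h$.

For a cube $Q$ of side at least one, let $f_Q=\mathcal F_Q-2h\,e\cdot\Phi_Q$, built from the normal form on $Q$. Proposition 4.1 gives
$$\tfrac14|p|^2-\omega_Q\le f_Q\le2|p|^2+\omega_Q,\qquad\mathbb E\int_Q\omega_Q^2\lesssim|Q|.$$
Define
$$\mu(Q;h)=\frac1{|Q|}\,\mathbb E\min_v\int_Qf_Q(x,v,\nabla v)\,dx.$$
Comparison with $v=e$ shows that $|\mu(Q;h)|\lesssim1$ and that minimizers satisfy $\mathbb E\int_Q|\nabla v|^2\lesssim|Q|$. It also shows that the minima per unit volume are bounded in $L^2(\mathbb P)$.

**Lemma 6.1.** *Pack $\Omega=(0,\ell)^3$ with $\lfloor\ell/L\rfloor^3$ cubes $Q_i$ of side $L$, where $100\le L\le\ell$. Then $\mu(\Omega;h)$ differs from the average of the $\mu(Q_i;h)$ by at most $C(L^{-1/2}+L/\ell)^{1/2}$.*

*Proof.* Let $\Sigma$ consist of the uncovered part of $\Omega$ and of the points within $\sqrt L$ of some $\partial Q_i$. Then $|\Sigma|/|\Omega|\lesssim L^{-1/2}+L/\ell$.

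Given $v\in H^1(Q_i,\mathbb S^2)$, consider the shells $\{n<\operatorname{dist}(x,\partial Q_i)<n+1\}$ with $1\le n\le\sqrt L-1$. One of them carries at most a fraction $CL^{-1/2}$ of the Dirichlet energy of $v$. Interpolate linearly between $v$ and $e$ across this shell and apply the extension lemma. We obtain a sphere-valued $\tilde v$, equal to $v$ on the inner side and to $e$ on the outer side. Its Dirichlet energy in the shell is at most $C(L^{-1/2}\int_{Q_i}|\nabla v|^2+L^2)$.

By (d), $f_\Omega=f_{Q_i}$ on the inner side. We apply the construction in two ways:

- A minimizer on $\Omega$ yields competitors on all the $Q_i$.
- Minimizers on the $Q_i$ yield a competitor on $\Omega$, equal to $e$ on the uncovered part.

In each case the total energy increases by at most
$$CL^{-1/2}\int|\nabla v|^2+C\int_\Sigma\Big(1+\omega_\Omega+\sum_i\omega_{Q_i}1_{Q_i}\Big).$$
Take expectations and use Cauchy–Schwarz on the last integral. ∎

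Fix $L$. By Theorem 1.1 and uniform integrability, $\mu(Q_i;h)$ converges as $\varepsilon\to0$ to $\mu_L(h):=L^{-3}\,\mathbb E\min\mathcal G$, computed on $(0,L)^3$. The convergence is uniform in $i$, because that theorem allows any sequence of partitions, including translates.

By Lemma 6.1, all limit points of $\mu(\Omega;h)$ as $\varepsilon\to0$ and $\ell\to\infty$ lie within $CL^{-1/4}$ of $\mu_L(h)$. Since $L$ is arbitrary, there is a single limit $\mu_\infty(h)$, determined by the covariance of $\varphi$.

Finally, $\mu(\Omega;\cdot)$ is concave, and $-2M_{\varepsilon,\ell}(h)$ is a supergradient at $h$. Supergradients converge at every point where the limit is differentiable. Theorem 1.2 follows, with $M_\infty$ equal to $-\frac12$ times the right derivative of $\mu_\infty$. ∎

## 7 The approach to saturation and the exchange length

We prove Theorem 1.3 by stopping the normal form at a scale $r$ adapted to each statement. Up to a constant, the energy per unit volume of $m=\Phi(\cdot,v)$ is
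$$J(v)=\big\langle\mathcal F(x,v,\nabla v)+h|m-e|^2\big\rangle+\mathcal W(m)/|\Omega|.$$

### 7.1 The approach to saturation

Choose a dyadic $r\in[s_0,r_0]$ comparable to $h^{-1/2}$. Let $v$ minimize $J$, and put $w=v-e$. The inequality $J(v)\le J(e)$ and Proposition 4.1 give
$$\|\nabla w\|_2^2+h\|m-e\|_2^2\lesssim r^{-1}+r^{-3/2}\|w\|_2,\qquad\|w\|_2\le\|m-e\|_2+Cr^{1/2}.$$
Therefore
$$\|\nabla w\|_2\lesssim r^{-1/2},\qquad\|w\|_2\lesssim r^{1/2}. \tag{16}$$

Set $g=\nabla_vU_r^1(\cdot,e)$ and $y_e=y(\cdot,e)$. For $\mathbb R^3$-valued $w$, define
$$\mathcal Q(w)=\big\langle|\nabla w|^2+g\cdot w+h|w+y_e|^2\big\rangle.$$
We claim that every random sphere-valued $v=e+w$ satisfying (16) obeys
$$\|m-e-w-y_e\|_2\lesssim r^{7/8},\qquad\mathbb E|J(v)-J_0-\mathcal Q(w)|\lesssim r^{-3/4}, \tag{17}$$
where $J_0=\langle U(\cdot,e)\rangle+\mathcal W(e)/|\Omega|$.

Indeed, $|w|\le2$ gives $\|w\|_{8/3}\lesssim r^{3/8}$. The first quantity in (17) is thus at most $C(r+\|y\|_8\|w\|_{8/3})\lesssim r^{7/8}$. The errors in the second are as follows.

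| Term | Bound |
|---|---|
| quadratic form $a$ | $r^{1/4}\,r^{-1}$ |
| linear part $B$ | $r^{-1/2}$ |
| increment of $U-U_r^1$ | $r^{-1}\,r^{1/2}$ |
| Taylor remainder of $U_r^1$ | $\Vert U_r^1\Vert_4\Vert w\Vert_{8/3}^2\lesssim r^{-3/4}$ |
| applied field | $r^{-2}\,r^{1/2}\,r^{7/8}$ |
| stray field | $r^{1/2}$ |

This proves (17).

The minimizer $w_*$ of $\mathcal Q$ solves $(h-\Delta)w_*=-g/2-hy_e$. It is orthogonal to $e$, and satisfies $\|w_*\|_q\lesssim r^{1/2}$ and $\|\nabla w_*\|_2\lesssim r^{-1/2}$. The competitor $v_*=(e+w_*)/|e+w_*|$ obeys
$$|\nabla v_*|\le|\nabla w_*|,\qquad|v_*-e-w_*|\le|w_*|^2/2.$$
It therefore satisfies (16), and $\mathbb E\mathcal Q(v_*-e)\le\mathbb E\mathcal Q(w_*)+Cr^{-1/2}$. Using $J(v)\le J(v_*)$ and (17), we obtain
$$h\|w-w_*\|_2^2\le\mathbb E\mathcal Q(w)-\mathbb E\mathcal Q(w_*)\lesssim r^{-3/4}.$$
With $u=w_*+y_e$, it follows that
$$\|m-e-u\|_2\lesssim r^{5/8},\qquad\|u\|_2\lesssim r^{1/2}. \tag{18}$$

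By (11), $(h-\Delta)u=-\frac12\nabla_v\xi_\varepsilon(\cdot,e)$ in $\Omega$, with Neumann conditions. By the method of images, the Neumann Green function with pole $x$, extended by zero, differs from $N_h(x-\cdot)$ by $O(r^{1/2}e^{-c\operatorname{dist}(x,\partial\Omega)/r})$ in $L^2(\mathbb R^3)$. Hence (3) and (4) give
$$\|u\|_2^2=\frac{\sigma^2}{32\pi\sqrt h}+O(\varepsilon+r^2).$$
Since $1-M_{\varepsilon,\ell}(h)=\frac12\|m-e\|_2^2$, (18) yields
$$1-M_{\varepsilon,\ell}(h)=\frac{\sigma^2}{64\pi\sqrt h}+O(\varepsilon+r^{9/8}).$$
This is the first assertion of part 1.

It implies the two-sided bound for $h_1\le h\le c\,\varepsilon^{-2}$, with $h_1$ a large constant. For $0\le h\le h_1$ the upper bound is trivial. The lower bound follows because $M_{\varepsilon,\ell}$ is nondecreasing, as one sees by comparing ground states at two fields.

### 7.2 The exchange length

Now let $|h|\le1$, and choose a dyadic $r\in(s_0,r_0]$ comparable to $|z|^{1/2}$. From $J(v)\le J(e)$ we get $\|\nabla v\|_2^2\lesssim r^{-3/2}$. Hence $\|\delta_zv\|_2\lesssim|z|^{5/8}$. By (b) and the last bound in (c),
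$$\big\|\delta_zm-(\delta_zy)(\cdot,v)\big\|_2\lesssim|z|^{5/8}. \tag{19}$$

The map $v$ depends on the noise, so we must decouple it from $\delta_zy$. Put
$$f(x,v)=|\delta_zy(x,v)|^2-\mathbb E|\delta_zy(x,e)|^2.$$
By isotropy $f$ has zero expectation. It has range $Cr$, and $\|f\|_2\lesssim|z|$. For $t=r^{9/10}$,
$$\big\langle(\rho_t*f)(x,v(x))\big\rangle=\int\rho_t(x')\,\big\langle f(x,v(x+x'))\big\rangle\,dx'.$$
Lemma 2.1 therefore gives
$$\big|\mathbb E\langle f(\cdot,v)\rangle\big|\lesssim\|f\|_2\big((r/t)^{3/2}+t\|\nabla v\|_2\big)\lesssim|z|\,r^{3/20}. \tag{20}$$

It remains to compute $\|\delta_zy(\cdot,e)\|_2^2$. The kernel in (11) is supported in the ball of radius $r$, and
$$\|\delta_z(N_0*\rho_{s_0,r})\|_{L^2}\lesssim|z|\,r^{-1/2}\lesssim|z|^{3/4}.$$
If $\pi(x)$ is farther than $r+|z|$ from $\partial\Omega$, then (3) and (4) give
$$\mathbb E|\delta_zy(x,e)|^2=\frac{\sigma^2|z|}{16\pi}+O(|z|^{5/4}+\varepsilon).$$
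The remaining points fill a fraction $O(r)$ of $\mathbb T$. They contribute at most $Cr^{1/2}\|\delta_zy\|_4^2\lesssim|z|^{5/4}$. Combining this with (19) and (20), we find
$$\|\delta_zm\|_2^2=\frac{\sigma^2|z|}{16\pi}+O\big(|z|^{1+3/40}+\varepsilon\big).$$
Since $3/40>1/16$, part 2 follows. ∎

## 8 Conclusions

At Herzer's scales, the effective energy of a nanocrystalline ferromagnet is the random functional (15). It depends on the microstructure only through the covariance of the anisotropy. For uniaxial grains, Theorem 1.3 gives in physical units
$$1-\frac{M}{M_s}\sim\frac1{120\pi}\sqrt{\frac{H_*}{H}}\qquad\text{for }H_*\ll H\ll\frac{A}{\mu_0M_sD^2}.$$

Three limitations remain. The exchange stiffness is the same in all grains. The constants are not uniform in the stray field parameter $\gamma$, which is large in real soft alloys. Finally, our bulk results concern ground states. They establish the $D^6$ law for the equilibrium saturation field, and do not determine the coercive field of an infinite sample.
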